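\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dem}{\par\noindent{\em Proof\/:}\ }
\newcommand{\findemo}{\hfill$\Box$\par\medskip}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{nota}[defi]{Remark}
\newtheorem{ejplo}[defi]{Example}

\begin{document}

\title{Riemann-Roch spaces of low degree and the limits of concatenated AG codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the normalization of a non-degenerate curve of degree $d$ in
$\PP^r$ over $\F_q$ has $O\big(d\sqrt{q(q+d)/r}\,\log^3q\big)$ rational points.
The implied constant is absolute, and the curve need not be classical. This
bounds the dimension of Riemann-Roch spaces of degree far below the genus, and
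answers in the negative a problem of Ben-Aroya and Ta-Shma on the existence of
large spaces of this kind. The proof combines the theories of Castelnuovo and
St\"ohr-Voloch with a construction of varieties through closed points whose
Hilbert function grows slowly. As an application, the shortest binary code of
dimension $k$ and designed bias $\eps$ obtained by concatenation from an
Algebraic Geometry code has length
$\min\{k^2/\eps^2,(k/\eps^2)^{5/4},k/\eps^3\}$, up to logarithmic factors.

{\bf MSC2020}: 14 G 15 -- 11 G 20 -- 14 H 50 -- 94 B 27
\end{abstract}

\section{Introduction}

Goppa's construction \cite{Goppa} attaches a linear code to a divisor $G$ on a
smooth curve over $\F_q$, by evaluating the functions of ${\cal L}(G)$ at
rational points. If all the $N$ rational points are used, a non-zero word of
this Algebraic Geometry code (AG code) vanishes in at most a fraction $d/N$ of
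its coordinates, where $d=\deg G$. When $d$ exceeds the genus, the Riemann-Roch
theorem provides functions, and one obtains the codes of Tsfasman,
Vl\u{a}du\c{t} and Zink \cite{TVZ}. For codes much longer than $q$, however,
Weil's bound shows that a ratio $d/N$ much smaller than $1/\sqrt q$ requires a
degree far below the genus. The Riemann-Roch theorem then gives no lower bound
for the dimension $\ell(G)$.

Ben-Aroya and Ta-Shma \cite{BT} showed that this range is useful for
constructing $\eps$-balanced binary codes, also known as small-bias sets. In
dimension $k$, concatenation with the Hadamard code gives length
$O(k^2/\eps^2)$ from Reed-Solomon codes \cite{AGHP}, and $O(k/\eps^3)$ from
optimal towers such as that of \cite{GS}. Divisors of low degree on the
Hermitian curve give $O((k/\eps^2)^{5/4})$ for $\eps\le k^{-1/2}$ \cite{BT}. In
the opposite direction, following an observation of Voloch, they deduced from
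the bounds of Castelnuovo and Weil that this method cannot give less than
$\min\{k^2/\eps^2,\,k/\eps^{5/2}\}$, up to logarithmic factors.

The gap between these bounds was left open in \cite[\S4]{BT}. The critical
question posed there, again up to logarithmic factors, is whether a curve with
$q^2$ rational points can carry a divisor of degree $q$ and dimension
$\sqrt q$. Such a divisor would give length $k/\eps^{5/2}$. Length
$k/\eps^{2+o(1)}$ was later achieved with expander graphs \cite{TS}, but this
says nothing about curves. The size of Riemann-Roch spaces below the genus has
reappeared as an obstacle in the study of traces of AG codes \cite{CDGM}.

The aim of this paper is to close the gap. We prove that every divisor with
$\ell(G)\ge2$, on any curve over any finite field, satisfies
$$\ell(G)=O\left(\frac{q^2d^2}{N^2}\,\log^6q+\frac{q\,d^3}{N^2}\,\log^3q\right).$$
In the critical case the dimension is therefore bounded by a power of $\log q$,
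and the answer to the question is negative. It also follows that the best of the
three constructions above is optimal among concatenated AG codes of given
designed bias, up to logarithmic factors, for all $k$ and $\eps$. For comparison,
the bounds of Castelnuovo and Weil give $\ell(G)=O(qd/N+\sqrt q\,d^2/N)$, and the
bounds for projective curves in \cite{Homma} and \cite{BM} have the shape
$N=O(qd)$.

We use two classical theories. The first is Castelnuovo's, which we need over
non-closed fields (section {\bf 2}). The second is that of St\"ohr and Voloch
\cite{SV}. Together they give our bound at once for a classical linear series.
The difficulty is that curves with many points may be highly non-classical, as
the Hermitian curve is. In that case we regard the generic point of the curve
as a closed point over a field of $Q$-th powers, where its Hilbert function
grows slowly. In section {\bf 3} we show that a variety of positive dimension
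passes through any such point and satisfies the same equations of low degree.
In section {\bf 4} we deduce that the curve has small genus, or lies in a space
of small dimension, or maps with small separable degree to a curve of small
genus. The bound is proved in section {\bf 5} and applied to codes in section
{\bf 6}.

Throughout, logarithms are in base $2$, and $A\ll B$ means that $A$ is at most an
absolute constant times $B$.

\section{Hilbert functions and Castelnuovo's bound over arbitrary fields}

In this section we collect the estimates for Hilbert functions that will be
used later. They are standard over an algebraically closed field of
characteristic zero. We give proofs valid over any field $K$.

By a {\em variety} we mean an integral closed subscheme $X\subset\PP^r_K$, not
necessarily geometrically integral. We write $h_X(a)$ for the dimension of the
space of forms of degree $a$ modulo those vanishing on $X$. A closed point
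$z=(x_1,\ldots,x_r)$ of $\Af^r_K$ is a variety of degree
$[K(x_1,\ldots,x_r):K]$, and $h_z(a)=\dim_KW^a$, where
$W=\langle1,x_1,\ldots,x_r\rangle_K$. Here and below, a product of vector
subspaces of a field means the span of the products of their elements.

If $\dim X\ge1$, the {\em generic hyperplane section} $X'$ is the generic fibre of
the projection of $\{(x,H):x\in X\cap H\}$ to the dual projective space. This
incidence scheme is a projective bundle over $X$. Hence $X'$ is a variety over a
purely transcendental extension of $K$, its generic point lies over that of $X$,
and it is regular at a point if and only if $X$ is regular at the image of that
point. It has the same degree as $X$ and dimension one less, and
\begin{equation}\label{diff}
h_X(a)-h_X(a-1)\ge h_{X'}(a).
\end{equation}

We call $X$ {\em non-degenerate} if some irreducible component of
$X_{\overline K}$, with its reduced structure, spans $\PP^r$. A general linear
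section of that component spans the linear space which cuts it. Thus, for
$i\le\dim X$, the $i$-th iterated generic section of $X$ has Hilbert function at
least $r+1-i$ in every degree $a\ge1$. In particular $h_X(a)\ge ar+1$ if
$\dim X\ge1$.

In place of the uniform position principle we use the linear version of
Kneser's theorem, proved in \cite{HLX} for separable extensions and in
\cite{BSZ} in general. It states that, if $A,B$ are non-zero subspaces of a
finite extension $E|K$ and $J=\{x\in E:xAB\subset AB\}$, then $J$ is a subfield
and $\dim AB\ge\dim AJ+\dim BJ-\dim J$.

\begin{prop}\label{point}
If $z$ is a closed point of degree $\Delta$ with $h_z(1)\ge s$, then
$h_z(a)\ge\min\{\Delta,as/2\}$ for all $a\ge1$.
\end{prop}

\dem Choose an affine chart containing $z$, and let $E$ be its residue field.
Suppose $W^{a+1}\ne E$ and apply Kneser's theorem to $A=W^a$ and $B=W$. Then
$J\ne E$. Since $W$ generates $E$ and contains $1$, we have $\dim WJ\ge2\dim J$.
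Therefore $\dim W^{a+1}\ge\dim W^a+\frac12\dim W$, and the result follows by
induction.
\findemo

\begin{prop}\label{cast}
Let $\Gamma$ be a variety of dimension one and degree $\Delta$, with
$h_{\Gamma'}(1)\ge s\ge1$. Then $1-\chi({\cal O}_\Gamma)\le\Delta^2/s$, and every
non-regular point of $\Gamma$ has degree at most $2\Delta^2/s$.
\end{prop}

\dem For large $b$, (\ref{diff}) gives
$b\Delta+\chi({\cal O}_\Gamma)=h_\Gamma(b)\ge1+\sum_{a=1}^bh_{\Gamma'}(a)$. By
proposition \ref{point},
$$1-\chi({\cal O}_\Gamma)\le\sum_{a\ge1}\max\{0,\Delta-as/2\}\le\Delta^2/s .$$
Let $\tilde\Gamma$ be the normalization. The degree of its field of constants
divides $\Delta$, so $\chi({\cal O}_{\tilde\Gamma})\le\Delta\le\Delta^2/s$. The
degree of a non-regular point is at most
$\chi({\cal O}_{\tilde\Gamma})-\chi({\cal O}_\Gamma)$, which gives the second
statement.
\findemo

Let $C$ be a geometrically integral curve of degree $d$ and geometric genus $g$.
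Applying this proposition to its $a$-th Veronese image, we obtain Castelnuovo's
bound in the form
\begin{equation}\label{genus}
g\le\frac{a^2d^2}{h_C(a)-1}\qquad(a\ge1).
\end{equation}

\begin{prop}\label{surf}
Let $X\subset\PP^r_K$, with $r\ge3$, be a non-degenerate variety of degree
$\Delta$, and let $l\ge1$.
\begin{description}
\item[(a)] If $\dim X\ge3$, then $h_X(l)\ge l^3r/18$.
\item[(b)] If $\dim X=2$, then $h_X(l)\ge\frac{l^2}{6}\min\{\Delta,lr/3\}$ and
$1-\chi({\cal O}_{X'})\le3\Delta^2/(2r)$. Moreover, every integral curve in the
non-regular locus of $X$ has degree at most $3\Delta^2/r$.
\end{description}
\end{prop}

\dem In case (a), three applications of (\ref{diff}) give
$h_X(l)\ge\binom{l+2}{3}(r-2)$.

In case (b), the point $X''$ has $h_{X''}(1)\ge r-1\ge2r/3$. By proposition
\ref{point}, $h_{X''}(a)\ge\frac al\min\{\Delta,lr/3\}$ for $1\le a\le l$. Two
applications of (\ref{diff}) give $h_X(l)\ge\sum_{a=1}^l(l-a+1)h_{X''}(a)$, and
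the first inequality follows. The other statements are proposition \ref{cast}
for $\Gamma=X'$.
\findemo

\section{Varieties through a point of slow growth}

The purpose of this section is to show that a closed point whose Hilbert
function takes long to reach its final value lies on a variety of positive
dimension with the same equations of low degree. Statements of this type belong
to the higher Castelnuovo theory of Eisenbud and Harris \cite{EH}, and to the
analogues of Freiman's theorem for fields \cite{BCZ,CZ}. Those results are much
more precise than ours, but they concern Hilbert functions close to the minimum.
We need a rough statement with no such hypothesis, valid for inseparable points
and independent of the ambient dimension.

We begin with a known interpolation property of isolated points (compare
\cite{CP}). We include a proof, by the Bezoutian argument of \cite{SS}, to cover
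imperfect fields.

\begin{prop}\label{isol}
Let $K$ be infinite, and let $u\in\Af^t_K$ be an isolated point of the zero set of
some polynomials of degree at most $b$. Then $h_u(a)=\deg u$ for all
$a\ge t(b-1)$.
\end{prop}

\dem Let $E=K[u_1,\ldots,u_t]$ be the residue field of $u$. Choose linear
combinations $f_1,\ldots,f_t\in K[U_1,\ldots,U_t]$ of the given polynomials
which still have $u$ as an isolated zero. Put $A=K[U]/(f_1,\ldots,f_t)$ and write
$$f_i(U)-f_i(U')=\sum_jg_{ij}(U,U')\,(U_j-U_j'),\qquad\deg g_{ij}\le b-1 .$$
Let $\beta=\det(g_{ij}(U,u))\in A\otimes_KE$. By Cramer's rule,
$(U_j-u_j)\beta=0$ for all $j$. In the local ring of $E[U]$ at $U=u$, the $f_i$
form a regular sequence, and the determinant generates the socle of the quotient
(Wiebe's lemma, see \cite[\S2.3]{BH}). Hence $\beta\ne0$.

The set $I=\{(\mu\otimes1)(\beta):\mu\in{\rm Hom}_K(A,K)\}$ is thus a non-zero
subspace of $E$. It is stable under multiplication by each $u_j$, because
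$u_j\beta=U_j\beta$. So $I=E$. But every element of $I$ is a polynomial of degree
at most $t(b-1)$ in $u_1,\ldots,u_t$.
\findemo

The bound in this proposition depends on the number of variables. We reduce that
number to a logarithm by imitating the use of maximal dissociated sets in
additive combinatorics (see \cite{TV}).

\begin{thm}\label{slow}
Let $K$ be infinite, let $c,l$ be positive integers, and let $z\in\Af^r_K$ be a
closed point such that
$$h_z(3c^3l)<\deg z\le2^c .$$
Then there is a variety $Y\subset\PP^r_K$ of positive dimension through $z$ with
the following properties:
\begin{description}
\item[(i)] every polynomial of degree at most $l$ vanishing at $z$ vanishes on $Y$;
\item[(ii)] if $\dim Y=1$, then $l\deg Y\le h_z(3c^3l)$.
\end{description}
\end{thm}

\dem Let $z=(x_1,\ldots,x_r)$, let $E$ be its residue field, and let
$W=\langle1,x_1,\ldots,x_r\rangle_K$.

\begin{description}

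\item[New coordinates:] Choose a maximal family $u_1,\ldots,u_t\in W^l$ whose
$2^t$ square-free monomials are linearly independent over $K$, and let $M$ be the
span of these monomials. Clearly $t\le c$. By maximality, for every $v\in W^l$
there is a non-trivial relation $w'v=w$ with $w,w'\in M$, and necessarily
$w'\ne0$. Thus
\begin{equation}\label{frac}
v=\frac{w(u)}{w'(u)},\qquad w,w'\in K[U_1,\ldots,U_t]\ \mbox{ of degree at most }t .
\end{equation}
In particular the closed point $u=(u_1,\ldots,u_t)\in\Af^t_K$ has residue field
$E$, and $t\ge1$.

\item[A variety through $u$:] Let $Z_b$ be the zero set of all polynomials of
degree at most $b$ vanishing at $u$. If $u$ were isolated in $Z_{3t^2}$,
proposition \ref{isol} would give $W^{3t^3l}=E$, contrary to the hypothesis. So
$u$ lies on an irreducible component $Y_0$ of $Z_{3t^2}$ of positive dimension.
Let $Y_1$ be an irreducible component of $Z_{3t}$ containing $Y_0$, with its
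reduced structure.

\item[Return to the original coordinates:] For $v\in W^l$ written as in
(\ref{frac}), let $\tilde v=w/w'\in{\cal O}_{Y_1,u}$. Consider a relation
$v_1=v_2$, $v_1+v_2=v_3$ or $v_1v_2=v_3$ between elements of $W^l$. After clearing
denominators it becomes a polynomial of degree at most $3t$ which vanishes at
$u$, and hence on $Y_1$. Therefore $v\mapsto\tilde v$ is well defined and
$K$-linear, and
$$\widetilde{\Phi(x)}=\Phi(\tilde x_1,\ldots,\tilde x_r)$$
for every polynomial $\Phi$ of degree at most $l$.

Let $Y$ be the closure in $\PP^r_K$ of the image of $Y_1$ under the rational map
$(\tilde x_1,\ldots,\tilde x_r)$. This map is regular at $u$ and sends it to $z$,
and the last formula gives (i). Since $\tilde u_i=U_i$, the formula also shows
that the map is birational onto $Y$. So $\dim Y=\dim Y_1\ge1$.

\item[The degree:] Suppose that $\dim Y=1$, so that $Y_1=Y_0$. We keep the name
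$Y_1$ for its projective closure. As $u\in Y_0\subset Z_{3t^2}$, we have
$$h_{Y_1}(3t^2)=h_u(3t^2)\le h_z(3t^2l).$$
The point $Y_1'$ is isolated in the intersection of $Z_{3t}$ with the generic
hyperplane. By proposition \ref{isol}, $h_{Y_1'}(a)=\deg Y_1$ for $a\ge3t^2-t$.
Hence (\ref{diff}) gives $h_{Y_1}(3t^2)\ge t\deg Y_1$.

For a general $v\in W$, the polar divisor of $\tilde v$ on the normalization of
$Y$ has degree $\deg Y$. Applying (\ref{frac}) to $v^l$, we see that the polar
divisor of $\tilde v^{\,l}$ has degree at most $t\deg Y_1$. Therefore
$l\deg Y\le t\deg Y_1\le h_z(3c^3l)$.

\end{description}
\findemo

\section{Order sequences and non-classical curves}

From now on $\F=\F_q$ has characteristic $p$. In this section $C\subset\PP^r$ is a
non-degenerate, geometrically integral curve of degree $d$ over $\F$. Its
normalization $\tilde C$ has genus $g$ and $N$ rational points. We denote by $F$
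the function field, by $x_1,\ldots,x_r\in F$ the affine coordinates, and we put
$V=\langle1,x_1,\ldots,x_r\rangle_\F$. Note that $d\ge r$. Also $N\le(q+1)d$,
since $x_1$ has degree at most $d$.

We first recall what we need from \cite{SV}. Fix a separating element $x\in F$,
and let $\tau:F\to F[[T]]$ be the Taylor expansion, that is, the homomorphism of
$\F$-algebras with $\tau(x)=x+T$ and $\tau(f)\equiv f$ modulo $T$.

\begin{defi}
The {\bf orders} of a finite-dimensional $\F$-subspace $A\subset F$ are the
$T$-adic orders of the non-zero elements of the $F$-span of $\tau(A)$. We write
${\cal E}_a$ for the set of orders of $V^a$, and $\rho_\Lambda(a)$ for the number
of elements of ${\cal E}_a$ smaller than $\Lambda$.
\end{defi}

These are the $\dim A$ terms of the usual order sequence of the linear series
defined by $A$. They have the following properties.

\begin{description}

\item[(O1)] ${\cal E}_a+{\cal E}_b\subset{\cal E}_{a+b}$, because $\tau$ is
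multiplicative.

\item[(O2)] If $e$ is an order of $A$, and each digit of $e'$ in base $p$ is at
most the corresponding digit of $e$, then $e'$ is an order of $A$
\cite[Cor.~1.9]{SV}.

\item[(O3)] Let $Q$ be a power of $p$ and let $K=F^Q$ be the field of $Q$-th
powers. Then $z=(x_1,\ldots,x_r)$ is a closed point of $\Af^r_K$ of degree $Q$,
and $h_z(a)=\rho_Q(a)$ (see \cite{GV}). Indeed, $f\otimes f'\mapsto f\tau(f')$ is
an isomorphism $F\otimes_KF\cong F[T]/(T^Q)$.

\item[(O4)] Let $g\ge1$. If a base-point-free linear series over $\F$ has
dimension $s\ge1$, degree at most $e$, and all its orders smaller than $\Lambda$,
then
$$N\le(2g-2)\Lambda+\frac{(q+s)e}{s}.$$
This follows from the St\"ohr-Voloch bound \cite[Thm.~2.13]{SV}, since the
Frobenius orders are among the orders \cite[Prop.~2.1]{SV}.

\end{description}

The last property forces the orders of a curve with many points to be sparse.
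The next result makes this precise at a level $Q$ which is a power of $p$, with
constants independent of $p$.

\begin{prop}\label{sparse}
Assume $N\ge2(q+1)$, so that $g\ge1$, and put
$$\kappa=\frac{qd}{N},\qquad\Lambda=\frac{N}{4g},\qquad
m=\left\lfloor\frac{\Lambda}{24\kappa}\right\rfloor .$$
If $m\ge1$, there is a power $Q\le q^{3/2}$ of $p$ such that $\rho_Q(m)<Q$ and
$\rho_Q(m)\le12m\kappa$.
\end{prop}

\dem We have $\kappa\ge1/2$, and Weil's bound $N\le q+1+2g\sqrt q$ gives
$\Lambda\le\sqrt q$. We claim that
\begin{equation}\label{few}
\rho_\Lambda(a)\le6a\kappa\qquad\mbox{for }1\le a\le2m .
\end{equation}
Let $s=\lceil4a\kappa\rceil\le6a\kappa$, and suppose $\rho_\Lambda(a)>s$. Let
$e_0<\cdots<e_s$ be the first orders of $V^a$. We can choose $s+1$ elements of
$V^a$ whose expansions are independent over $F$ modulo $T^{e_s+1}$. They define a
base-point-free series of dimension $s$ and degree at most $ad$, with orders
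$e_0,\ldots,e_s<\Lambda$. Moreover $ad\le\Lambda N/(12q)\le N/4$. So (O4) gives
$$N<2g\Lambda+\frac{qd}{4\kappa}+ad\le\frac N2+\frac N4+\frac N4,$$
which is absurd. This proves (\ref{few}).

Let $P$ be the largest power of $p$ with $P\le\Lambda$, and let
$i=\lfloor\Lambda/P\rfloor$. Then $1\le i<p$ and $12m\kappa\le\Lambda/2<iP\le\Lambda$.
There are two cases.

\begin{description}

\item[Case 1:] $iP\notin{\cal E}_m$. By (O2), ${\cal E}_m$ has no element in
$[iP,pP)$. For $Q=pP$ we get $\rho_Q(m)\le\rho_\Lambda(m)\le6m\kappa<Q$.

\item[Case 2:] $iP\in{\cal E}_m$. By (O2) and (O1), the numbers $e+jP$, with
$e\in{\cal E}_m$, $e<P$ and $0\le j<i$, are distinct elements of ${\cal E}_{2m}$
smaller than $\Lambda$. Hence $i\rho_P(m)\le12m\kappa<iP$, and we take $Q=P$.

\end{description}
In both cases $Q\le p\Lambda\le q^{3/2}$.
\findemo

\begin{ejplo}\label{herm}
Let $q=Q^2$ and let $C$ be the Hermitian curve $y^Q+y=x^{Q+1}$. Over $K=F^Q$, the
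point $z=(x,y)$ has degree $Q$, but it lies on the line
${\rm Y}+y^Q=x^Q\,{\rm X}$. Thus $\rho_Q(a)=\min\{a+1,Q\}$. This line is the generic
tangent of $C$, and it plays the role of the variety $Y$ of theorem \ref{slow}.
Its specializations sweep out the plane.
\end{ejplo}

In general, the specializations of $Y$ sweep out a variety $X$ containing $C$. If
$X$ is large, then $h_C$ grows quickly and Castelnuovo's bound improves.
Otherwise $X$ is a surface, and either its degree is small, as in the example, or
the curves which sweep it out lie in the fibres of a fibration. This leads to the
three alternatives of the following result.

\begin{thm}\label{tri}
Assume $r\ge3$. Let $c,l$ be positive integers and let $Q\le2^c$ be a power of $p$
such that $\rho_Q(3c^3l)<Q$. Put $\sigma=\rho_Q(3c^3l)/l$. Then at least one of the
following holds:
$$\mbox{\bf (a)}\ \ g\ll\frac{d^2}{lr},\qquad
\mbox{\bf (b)}\ \ r\ll\sigma^2,\qquad
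\mbox{\bf (c)}\ \ N\ll\frac{qd}{r}+\sqrt q\,d .$$
\end{thm}

\dem Let $K$ and $z$ be as in (O3). Proposition \ref{point}, with $s=2$, shows that
$\sigma\ge1$. Let $Y\subset\PP^r_K$ be given by theorem \ref{slow}.

\begin{description}

\item[Step 1. The variety swept out by $Y$.]
Let $X$ be the closure of the image of $Y$ under $\PP^r_K\to\PP^r_\F$. The image of
$z$ is the generic point of $C$. So $X$ is a variety over $\F$ containing $C$, and
it is non-degenerate. A form over $\F$ of degree $l$ vanishing on $C$ vanishes at
$z$, hence on $Y$, and hence on $X$. Therefore
\begin{equation}\label{same}
h_X(l)=h_C(l)\le ld+1 .
\end{equation}
The extension $K|\F$ is regular, so $X_K$ is integral, and it contains $Y$. If
$\dim X=\dim Y$, then $Y=X_K$. In that case $lr\le h_X(l)=h_z(l)\le l\sigma$, and
(b) holds. We may thus assume $\dim X>\dim Y$.

Let $\Delta=\deg X$. If $\dim X\ge3$, or if $\dim X=2$ and $\Delta\ge lr/36$, then
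$h_C(l)\gg l^3r$ by proposition \ref{surf}, and (\ref{genus}) gives (a). We are
left with the case
\begin{equation}\label{left}
\dim X=2,\quad\dim Y=1,\quad r-1\le\Delta<\frac{lr}{36},\quad
\deg Y\le\sigma<\frac Ql .
\end{equation}
By proposition \ref{surf}, we now have $h_X(l)\ge l^2\Delta/6$.

\item[Step 2. Passing to a smooth surface.]
By (\ref{same}) and (\ref{left}), $d\ge l\Delta/12>3\Delta^2/r$. Proposition
\ref{surf} then shows that $X$ is regular at the generic point of $C$. The local
ring there contains the algebraic closure of $\F$ in $\F(X)$, which therefore
embeds in $F$ and equals $\F$. So $X$ is geometrically integral.

Let $S\to X$ be a resolution over $\F$ which is an isomorphism over the regular
locus \cite{Lip}. Let $H$ be the pull-back of the hyperplane class, so that
$H^2=\Delta$. The curve lifts to a morphism $\iota:\tilde C\to S$. Let $C_1$ be the
smooth projective curve with function field $K$, and let $\phi:\tilde C\to C_1$ be
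the purely inseparable morphism of degree $Q$.

Since $z$ lies over the regular locus of $X$, the strict transform of $Y$ in $S_K$
is defined. Its closure is an integral divisor ${\cal Y}\subset C_1\times S$, which
dominates both factors and contains $(\phi,\iota)(\tilde C)$. Its fibres
${\cal Y}_P$ over the geometric points $P$ of $C_1$ are effective divisors in one
numerical class $f$, and $H\cdot f=\deg Y$.

\item[Step 3. The fibration.]
The geometric components of ${\cal Y}$ are conjugate, so each of them dominates
$S$. Hence no curve lies in infinitely many ${\cal Y}_P$, and there are two fibres
without a common component. Thus $f^2\ge0$. If $f^2\ge1$, the Hodge index theorem
gives $r-1\le H^2f^2\le(H\cdot f)^2\le\sigma^2$, which is (b).

Assume $f^2=0$. Then those two fibres are disjoint, so ${\cal Y}$ contains no
curve $C_1\times\{s\}$. It is therefore a relative effective divisor over $S$, of
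some degree $e$, and defines a morphism from $S$ to the symmetric product
$C_1^{(e)}$. The ample divisor $P+C_1^{(e-1)}$ pulls back to ${\cal Y}_P$. As
$f\ne0$ and $f^2=0$, the image of $S$ is a curve.

Stein factorization gives a morphism $\pi:S\to B$ over $\F$, where $B$ is a smooth
geometrically integral curve and $\pi_*{\cal O}_S={\cal O}_B$. Its general
geometric fibre is integral \cite[Cor.~7.3]{Bad}; let $\delta\ge1$ be its degree
with respect to $H$. By construction ${\cal Y}$ is the pull-back of a curve
${\cal Z}\subset C_1\times B$, finite and flat over $B$. This curve is integral,
because ${\cal Y}$ is integral and $\pi$ is faithfully flat. If $w$ is its degree
over $C_1$, then
$$\deg Y=w\delta,\qquad\mbox{so that}\qquad\delta\le\sigma .$$
If $\Delta<24\delta$, then (b) holds. So we assume $\Delta\ge24\delta$.

\item[Step 4. The map from $\tilde C$ to $B$.]
The morphism $(\phi,\pi\iota)$ maps $\tilde C$ onto ${\cal Z}$. Thus
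$\psi=\pi\iota$ is non-constant, and the function field of ${\cal Z}$ is the
compositum $K\cdot\F(B)\subset F$. Let $n_s$ and $n_i$ be the separable and
inseparable degrees of $\psi$. Since $F$ is purely inseparable over this
compositum, the compositum contains the separable closure of $\F(B)$ in $F$. Hence
$w\ge Q/n_i$. Together with $w\delta=\deg Y<Q/l$, this gives
$$n_i>l\delta .$$

To bound $\deg\psi$ we work over $\overline\F$. A general fibre of $\pi$ imposes at
most $l\delta+1$ conditions on forms of degree $l$. Let $t$ be the largest integer
with $t(l\delta+1)<h_X(l)$. Since
$h_X(l)/(l\delta+1)\ge l\Delta/(12\delta)\ge2$, we have $t\ge l\Delta/(24\delta)$.
There is a form of degree $l$ which vanishes on $t$ general fibres but not on $X$.
By (\ref{same}) it does not vanish on $C$. Its divisor on $\tilde C$ has degree $ld$
and contains $t$ fibres of $\psi$, with their multiplicities. So $t\,n_sn_i\le ld$,
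and
$$n_s\le\frac{24\,d\,\delta}{\Delta\,n_i}\le\frac{24\,d}{l\Delta}.$$

\item[Step 5. Counting points.]
By Bertini's theorem, a general hyperplane section of $X$ over $\overline\F$ is
integral, and it dominates $B$ because $\delta>0$. By proposition \ref{surf} and
(\ref{left}), the genus of $B$ is at most $3\Delta^2/(2r)\le l\Delta/24$. Each fibre
of $\psi$ has at most $n_s$ geometric points. Weil's bound for $B$ now gives
$$N\le n_s\,\#B(\F)\le\frac{24\,d}{l\Delta}\left(q+1+\frac{l\Delta\sqrt q}{12}\right)
\ll\frac{qd}{r}+\sqrt q\,d ,$$
which is (c).

\end{description}
\findemo

\section{Bounding the dimension of ${\cal L}(G)$}

We now combine proposition \ref{sparse} and theorem \ref{tri}. The genus appears
in both, and it cancels. We write $\lambda=\log q$.

\begin{thm}\label{main}
Let $C\subset\PP^r$ be a non-degenerate, geometrically integral curve of degree $d$
over $\F_q$, and let $N$ be the number of rational points of its normalization.
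Then
$$N\ll\lambda^3\,\frac{qd}{\sqrt r}+\lambda^{3/2}\,d\,\sqrt{\frac{qd}{r}}\;.$$
\end{thm}

\dem If $r\le2$ or $N<2(q+1)$, then $N\ll qd/\sqrt r$, since $N\le(q+1)d$ and
$d\ge r$. Otherwise we take $\kappa$, $\Lambda$ and $m$ as in proposition
\ref{sparse}, and put $c=\lceil3\lambda/2\rceil$. Note that
$$N^2=4qd\cdot g\cdot\frac{\Lambda}{\kappa}.$$

If $m<3c^3$, then $\Lambda/\kappa\ll c^3$. Since $g\le d^2/r$ by (\ref{genus}), we
obtain $N^2\ll c^3qd^3/r$, as required.

If $m\ge3c^3$, put $l=\lfloor m/(3c^3)\rfloor$. Then $\Lambda/\kappa\ll m\ll c^3l$.
The power $Q$ given by proposition \ref{sparse} satisfies the hypotheses of theorem
\ref{tri}, with $\sigma\le12m\kappa/l\ll c^3\kappa$. We examine the three
alternatives.
\begin{description}
\item[(a)] Here $N^2\ll qd\cdot\frac{d^2}{lr}\cdot c^3l=c^3qd^3/r$.
\item[(b)] Here $\sqrt r\ll c^3\kappa$, that is, $N\ll c^3qd/\sqrt r$.
\item[(c)] The bound follows from $d\ge r$.
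\end{description}
\findemo

Consider now a smooth, projective, geometrically integral curve over $\F_q$ with
$N\ge1$ rational points. Let $G$ be a rational divisor of degree $d$ on it, with
$\ell(G)=r+1\ge2$. The space ${\cal L}(G)$ defines a morphism, of some degree $\nu$,
onto a non-degenerate curve of degree $d_0$ in $\PP^r$, and $\nu d_0\le d$. If the
normalization of the image has $N_0$ rational points, then $N\le\nu N_0$. Thus
$N/d\le N_0/d_0$ and $r\le d_0\le d$, and theorem \ref{main} gives
\begin{equation}\label{new}
\frac Nd\ll\lambda^3\,\frac{q}{\sqrt r}+\lambda^{3/2}\sqrt{\frac{qd}{r}}\;.
\end{equation}
In the same way, (\ref{genus}) and Weil's bound give the estimate underlying
\cite[\S4]{BT}:
\begin{equation}\label{old}
\frac Nd\ll\frac qr+\frac{\sqrt q\,d}{r}\;.
\end{equation}
Solving (\ref{new}) for $r$, we obtain the following result.

\begin{thm}\label{RR}
Let $G$ be a rational divisor of degree $d$, with $\ell(G)\ge2$, on a smooth,
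projective, geometrically integral curve over $\F_q$ having $N\ge1$ rational points.
Then
$$\ell(G)\ll\frac{q^2d^2}{N^2}\,\log^6q+\frac{q\,d^3}{N^2}\,\log^3q .$$
In particular, if $N\ge q^2/\log^bq$ and $d\le q\log^bq$ for some $b\ge0$, then
$\ell(G)\ll\log^{5b+6}q$.
\end{thm}

Hence the divisors of dimension about $\sqrt q$ asked for by Ben-Aroya and Ta-Shma
do not exist for large $q$. The next example shows that, apart from the logarithms,
neither term of the bound can be dropped or reduced by an unbounded factor.

\begin{ejplo}
$\;$
\begin{description}

\item[i)] On the Hermitian curve of example \ref{herm}, let $G$ be $a$ times a line
section, with $1\le a\le\sqrt q$. Then $N=q^{3/2}+1$, $d=a(\sqrt q+1)$ and
$\ell(G)=\binom{a+2}{2}$. This has the order of the first term $q^2d^2/N^2$.

\item[ii)] Let $q=2q_0^2$, with $q_0$ a power of $2$. The Suzuki curve has $N=q^2+1$,
and a rational point $P$ whose Weierstrass semigroup contains $q$, $q+q_0$ and
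$q+2q_0+1$ \cite{HS}. For $1\le a<q_0$, the sums of at most $a$ of these three
numbers are distinct. So $G=a(q+2q_0+1)P$ has $\ell(G)\ge\binom{a+3}{3}$. This has
the order of the second term $qd^3/N^2$.

\item[iii)] In an optimal tower \cite{GS}, $N$ has the order of $g\sqrt q$. A divisor
of degree $2g$ has dimension $g+1$, which again has the order of the second term.

\end{description}
\end{ejplo}

\begin{nota}
Fix $q$, and consider AG codes of length tending to infinity and designed relative
distance at least $1-\eps$. By theorem \ref{RR} their asymptotic rate is
$O(q\,\eps^3\log^3q)$, whereas (\ref{old}) gives $O(\sqrt q\,\eps^2)$. We do not
decide whether this rate can be positive when $\eps$ is much smaller than
$1/\sqrt q$ (a related question is raised in \cite{CDGM}), nor whether the
logarithms can be removed.
\end{nota}

\section{The length of concatenated AG codes}

A binary linear code of length $n$ is {\em $\eps$-balanced} if the weight of every
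non-zero word lies between $(1-\eps)n/2$ and $(1+\eps)n/2$.

Let $q=2^\lambda$. Take a smooth, projective, geometrically integral curve over
$\F_q$, distinct rational points $P_1,\ldots,P_M$, and a rational divisor $G$ of
degree $d<M$ whose support avoids them. The {\em outer code} is the image of
$${\cal L}(G)\longrightarrow\F_q^M,\qquad f\mapsto(f(P_1),\ldots,f(P_M)).$$
We assume $\ell(G)\ge2$, since an outer code of dimension one contributes nothing to
the dimension. As {\em inner code} take any $\eta$-balanced binary linear code of
dimension $\lambda$ and length $n_0$. The Hadamard code is the case $n_0=q$,
$\eta=0$. Encoding each coordinate with the inner code gives a binary code of length
$n=Mn_0$ and dimension $k=\lambda\,\ell(G)$. A non-zero outer word has at most $d$
zeros, so this binary code is $(d/M+\eta)$-balanced.

\begin{defi}
A binary code obtained in this way is a {\bf concatenated AG code}, and $d/M+\eta$ is
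its {\bf designed bias}.
\end{defi}

\begin{thm}\label{codes}
Every concatenated AG code of dimension $k$ and designed bias at most $\eps<1/4$ has
length
$$n\gg\frac{1}{\log^4(k/\eps)}\;\min\left\{\frac{k^2}{\eps^2},\;
\left(\frac{k}{\eps^2}\right)^{5/4},\;\frac{k}{\eps^3}\right\}.$$
\end{thm}

\dem Put $r=\ell(G)-1$. Then $k/(2\lambda)\le r\le d$ and $M\ge d/\eps$, and the inner
code is $\eps$-balanced.

Suppose first that $\eps\ge q^{-1/2}$. In this range an $\eps$-balanced code with $q$
words has length $n_0\gg\lambda/(\eps^2\log(1/\eps))$ \cite{Alon}. Hence
$n\gg k/(\eps^3\log(1/\eps))$, and we are done.

Suppose now that $\eps<q^{-1/2}$. Parseval's identity, applied to the distribution of
the columns of a generator matrix of the inner code, gives
$q/n_0\le1+(q-1)\eps^2\le2$. Therefore
$$n\ge\frac{qd}{2\eps}.$$
We may assume $n\le k^2/\eps^2$, so that $\lambda\ll\log(k/\eps)$. Since
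$1/\eps\le M/d\le N/d$, both (\ref{new}) and (\ref{old}) hold with $1/\eps$ on the
left.

If the second term of (\ref{new}) is the larger one, then $qd\gg r/(\lambda^3\eps^2)$,
and so $n\gg k/(\lambda^4\eps^3)$.

Otherwise $q\gg\sqrt r/(\lambda^3\eps)$. By (\ref{old}), either $q\gg r/\eps$ or
$\sqrt q\,d\gg r/\eps$. In the first case
$n\gg r^2/\eps^2\gg k^2/(\lambda^2\eps^2)$. In the second case
$$n\gg\frac{\sqrt q\;r}{\eps^2}\gg\frac{r^{5/4}}{\lambda^{3/2}\,\eps^{5/2}}
\gg\frac{1}{\lambda^{11/4}}\left(\frac{k}{\eps^2}\right)^{5/4}.$$
\findemo

\begin{nota}
Like the lower bound of \cite{BT}, theorem \ref{codes} concerns the designed bias.
The true bias of a concatenated code can be smaller, because of cancellation between
the blocks (see \cite{DMW}).
\end{nota}

To conclude, the minimum in theorem \ref{codes} is the first term for
$\eps\le k^{-3/2}$, the second for $k^{-3/2}\le\eps\le k^{-1/2}$, and the third for
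$\eps\ge k^{-1/2}$. In these three ranges it is attained, with the Hadamard inner
code, by the projective line, the Hermitian curve and the optimal towers respectively
\cite{BT}. Thus no other choice of field, curve, divisor or inner code improves on
these constructions, at a given designed bias, by more than a power of
$\log(k/\eps)$.

\end{document}
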